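\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\BB}{\widetilde{\mathcal B}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\begin{document}
\title[Constant vanishing cycles]{Constant vanishing cycles and smoothness of the critical locus}
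\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Bobadilla's smoothness conjecture for critical loci of arbitrary dimension. Assume that the vanishing cohomology of a holomorphic function is locally constant along its critical locus, and that the transversal singularities are semi-weighted-homogeneous. We prove that the critical locus is smooth if no weight smaller than $1/2$ is a sum of two or more weights. This covers all suspensions of ordinary multiple points. There is no restriction on the dimension or the corank, and the analytic type of the transversal singularity may vary. For arbitrary weights we bound the codimension of the singularities of the critical locus from above. The proof uses the microlocal $V$-filtration to construct a Morse--Bott deformation with the same critical locus.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $f:(X,0)\to(\C,0)$ be a nonzero holomorphic function germ on a complex manifold of dimension $n$, having a critical point at $0$. Let $\Si$ be its reduced critical locus, and $\varphi_f\Q_X$ the vanishing cycle complex, whose stalk at $x\in\Si$ is the reduced cohomology of the Milnor fiber at $x$. We consider the condition
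$$\hbox{the cohomology sheaves of $\varphi_f\Q_X$ are locally constant on $\Si$.}\leqno{\rm(C)}$$
It holds if the Milnor fibration is topologically trivial along $\Si$, and it implies that $\Si$ is equidimensional. Set $d=\dim\Si$ and $r=n-d$.
\sk
For $d=1$, Fern\'andez de Bobadilla conjectured that this kind of equisingularity forces $\Si$ to be smooth, see \cite{Bo1}, \cite{Bo2}, and also \cite{HM}. We consider the problem for any $d$: {\it does {\rm(C)} imply that $\Si$ is smooth?} This is also a test case for the constancy of the multiplicity along topological strata. For instance, if the transversal singularity is a node and $\Si$ is singular, then splitting off squares gives a function whose multiplicity jumps along $\Si$.
\sk
Fix rational weights $w_1,\dots,w_r\in(0,\frac12]$. A germ in $r$ variables is {\it semi-weighted-homogeneous} with these weights if, in suitable coordinates, it is the sum of a polynomial of weight $1$ with an isolated critical point and of terms of weight $>1$. Our second condition is
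$$\aligned&\hbox{each smooth point of $\Si$ has a transversal slice on which}\\&\hbox{$f$ is semi-weighted-homogeneous with weights $w_1,\dots,w_r$.}\endaligned\leqno{\rm(W)}$$
Nothing is assumed about slices at singular points of $\Si$. We call a weight $w_i$ {\it decomposable} if $w_i<\frac12$ and $w_i$ is a sum of two or more of the weights, with repetitions allowed. Set
$$\kappa:=\max\bigl\{\#\{j\mid w_j=w_i\}\bigm|w_i\hbox{ is decomposable}\bigr\},$$
and $\kappa:=0$ if there is no decomposable weight.
\msn
{\bf Theorem~1.} {\it Assume {\rm(C)} and {\rm(W)}. Then every irreducible component $Z$ of $\Sing\Si$ satisfies}
$$2\les{\rm codim}_{\Si}Z\les\kappa+1.\leqno(1)$$
{\it In particular, $\Si$ is smooth if no weight is decomposable.}
\ms
We have $\kappa=0$ if the weights smaller than $\frac12$ lie in an interval $[a,2a)$. The same holds for Brieskorn--Pham weights $w_i=1/a_i$ with any two of the $a_i$ equal or coprime. In the homogeneous case it is enough to know a single transversal singularity.
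\msn
{\bf Corollary~1.} {\it Assume {\rm(C)}. Suppose that the restriction of $f$ to a transversal slice at one smooth point of $\Si$, sufficiently near $0$, has the form
$$z_1^2+\dots+z_{r-e}^2+h(y_1,\dots,y_e),$$
where the initial form of $h$ has degree $m\ges3$ and an isolated critical point. Then $\Si$ is smooth.}
\msn
{\bf Corollary~2.} {\it Under the hypotheses of Corollary~$1$, or of Theorem~$1$ with $\kappa=0$, the function $f$ is a $\mu$-constant family of isolated singularities parametrized by $\Si$, and its multiplicity is constant along $\Si$.}
\ms
These results give a partial answer to the problem. We do not treat general transversal singularities for $d\ges2$, and for $\kappa>0$ we do not exclude singularities in the range (1).
\sk
The closest earlier result known to us in arbitrary dimension is due to L\^e and Massey \cite{LM}. They obtain smoothness when the reduced Betti number of the Milnor fiber in degree $r-1$ equals the top L\^e number. That number is $\mu\cdot{\rm mult}_0\Si$, where $\mu$ is the transversal Milnor number, whereas (C) gives only the Betti number $\mu$. The equimultiplicity theorem of Fern\'andez de Bobadilla and Pe\l ka \cite{BP} applies once $\Si$ is known to be smooth, and we use it for the corollaries. The lower bound in (1) comes from the normality of $\Si$, which does not need (W) and already implies smoothness for $d=1$. It is a variant of the theorem of Schnell and Yang on centers of minimal exponent \cite{SY}. The main point of this paper is the upper bound.
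\sk
The proof goes as follows. By Saito \cite{mic}, \cite{hi}, the graded pieces of the microlocal $V$-filtration on $\OO_X$ are the graded pieces of the Hodge filtration on the vanishing cycles. Under (C) the first of them are free over $\OO_{\Si}$. So the weighted coordinates of the transversal singularities can be chosen as holomorphic functions $g_i$ on a whole neighborhood of a singular point of $\Si$. Adding small multiples of the $g_i^2$ to $f$, we get a function of transversal type $A_1$ whose vanishing cohomology at this point is a direct summand of that of $f$. Its monodromy is then a scalar, and a second use of the microlocal $V$-filtration shows that it is Morse--Bott.
\sk
Section 1 contains the Hodge-theoretic part, which does not use (W). Section 2 contains the construction of the deformation and the proofs of the results above.
\bs\bs
\vbox{\centerline{\bf 1. Microlocal $V$-filtration and constant vanishing cycles}
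\bsn
In this section we relate the microlocal $V$-filtration to the Jacobian ideal, and determine its first graded pieces under (C). We shrink $X$ around $0$ whenever necessary.}
\msn
{\bf 1.1.~Microlocal $V$-filtration.} We use the following facts from \cite{mic} and \cite[1.3]{hi}. Let $x_i$ be local coordinates, $f_i=\dd f/\dd x_i$, and $J=(f_1,\dots,f_n)$. On $\BB_f=\OO_X[\dd_t,\dd_t^{-1}]$ we have the actions
$$t(g\dd_t^k)=fg\dd_t^k-kg\dd_t^{k-1},\qquad\dd_{x_i}(g\dd_t^k)=(\dd_{x_i}g)\dd_t^k-f_ig\dd_t^{k+1},\leqno(1.1.1)$$
and the increasing filtration $F$ by the degree in $\dd_t$. The microlocal $V$-filtration is a decreasing filtration of $\BB_f$ by $\D_X$-submodules, indexed discretely by $\Q$. The operator $\dd_tt-\al$ is nilpotent on $M^{\al}:=\Gr_V^{\al}\BB_f$, and
$$\dd_t:F_pV^{\al}\BB_f\buildrel\sim\over\longrightarrow F_{p+1}V^{\al-1}\BB_f.\leqno(1.1.2)$$
Up to shifts of $F$, the $(M^{\al},F)$ for $\al\in(0,1]$ are the generalized eigenspaces of the monodromy on the filtered $\D_X$-module underlying the mixed Hodge module $\varphi_f\Q_X[n-1]$. The monodromy corresponds to $\exp(-2\pi i\,\dd_tt)$.
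\sk
Let $\Vt^{\al}\subset\OO_X$ be the image of $F_0V^{\al}\BB_f$ in $\Gr_0^F\BB_f=\OO_X$. These are coherent ideals with $J\Vt^{\al}\subset\Vt^{\al+1}$, and (1.1.2) gives
$$\Gr_{\Vt}^{\al+p}\OO_X=\Gr_p^FM^{\al}\qquad(p\in\Z).\leqno(1.1.3)$$
Here multiplication by $f_i$ corresponds to the symbol of $-\dd_{x_i}$. The largest $c$ with $1\in\Vt^c$ at $0$ is the {\it minimal exponent} of $f$.
\msn
{\bf 1.2.~Comparison with the Jacobian ideal.} In this subsection ideals are taken in $\OO:=\OO_{X,0}$. We assume that $0$ lies in the support of $\varphi_f\Q_X$.
\msn
{\bf Lemma.} {\it There is $\be_0$ such that $\Vt^{\be+1}=J\Vt^{\be}$ for all $\be\ges\be_0$.}
\msn
{\it Proof.} The filtration $F$ on each $M^{\al}$ is good. So (1.1.3) gives $\Vt^{\be+1}=J\Vt^{\be}+\Vt^{>\be+1}$ for $\be\ges\be_0$, and by iteration
$$\Vt^{\be+1}=J\Vt^{\be}+\Vt^{\ga}\qquad(\be\ges\be_0,\ \ga\ges\be+1).\leqno(1.2.1)$$
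Let $\widehat\OO$ be the completion. Put ${\mathfrak a}=\bigcap_{\ga}\Vt^{\ga}\widehat\OO$, $A=\widehat\OO/{\mathfrak a}$, and $U^{\be}=\Vt^{\be}A$. By Chevalley's lemma, each power of the maximal ideal of $A$ contains some $U^{\ga}$. Hence (1.2.1) and Krull's theorem give $U^{\be+1}=JU^{\be}$ for $\be\ges\be_0$. It follows that
$$E:=\bigoplus_{k\ges0}U^{\be_0+k}/U^{\be_0+k+1}$$
is the associated graded module of $U^{\be_0}$ for the $J$-adic filtration. Thus $\dim E\les\dim A$.
\sk
By (1.1.3), $E$ is a finite extension of the modules $\Gr^FM^{\al}\otimes\widehat\OO$ with finitely many graded pieces removed. The removed pieces are supported on $\Si$, while the characteristic variety of $\bigoplus_{\al\in(0,1]}M^{\al}$ has dimension $n$. So $\dim E=n$, and ${\mathfrak a}=0$. The assertion follows by faithful flatness.
\msn
{\bf 1.3.~Scalar monodromy.} We use the relation between multiplication by $f$ and the logarithm of the monodromy, which for isolated singularities goes back to Varchenko \cite{Va1} and Scherk--Steenbrink \cite{SS}.
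\msn
{\bf Proposition.} {\it Suppose that $0$ lies in the support of the perverse sheaf $\varphi_f\Q_X[n-1]$, and that the monodromy acts on this sheaf by a scalar. Then $f=z_1^2+\dots+z_l^2$ for part of a coordinate system. In particular, $\Si$ is smooth.}
\msn
{\it Proof.} By hypothesis $M^{\be}=0$ unless $\be\in c+\Z$, and $\dd_tt-\be$ vanishes on $M^{\be}$. Let $\be\in c+\Z$ and $g\in\Vt^{\be}$. Choose $u\in F_0V^{\be}\BB_f$ with leading coefficient $g$. Then
$$(\dd_tt-\be)u\in F_1V^{>\be}\BB_f=F_1V^{\be+1}\BB_f.$$
The coefficient of $\dd_t$ in this element is $fg$, so $fg\in\Vt^{\be+2}$ by (1.1.2). Starting from $g=1$ and using Lemma (1.2), we find an integer $k_0$ such that
$$f^k\in\Vt^{c+2k}\subset J^{2k-k_0}\qquad(k\gg0).\leqno(1.3.1)$$
By the splitting lemma, $f=z_1^2+\dots+z_l^2+h(y)$, where $h$ is zero or has order $m\ges3$. If $h\ne0$, restricting (1.3.1) to $\{z=0\}$ gives $mk\ges(m-1)(2k-k_0)$ for all large $k$. This is impossible.
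\msn
{\bf 1.4.~The first graded pieces.} From now on we assume (C). Let $I$ be the ideal of $\Si$.
\sk
At a general point of a $d$-dimensional component of $\Si$, the vanishing cohomology has rank $\mu>0$ and is concentrated in degree $n-d-1$. So $\Si$ is equidimensional, and
$$P:=\varphi_f\Q_X[n-1]\cong\Q_{\Si}^{\mu}[d].\leqno(1.4.1)$$
The perverse sheaf $P$ is self-dual and has no cohomology sheaf in degree $>-d$. It is therefore an intersection complex. Hence $\Q_{\Si}[d]={\rm IC}_{\Si}$, and $\Si$ is locally irreducible.
\msn
{\bf Proposition.} {\it The space $\Si$ is normal and Cohen--Macaulay, we have $\Vt^{>c}=I$, and $\Gr_{\Vt}^{\be}\OO_X$ is a free $\OO_{\Si}$-module for every $\be<c+1$.}
\msn
{\it Proof.} Let $\pi:\widetilde\Si\to\Si$ be a projective resolution, and put $\K=\pi_*\omega_{\widetilde\Si}$. By (1.4.1), each pure Hodge module $\Gr_k^WP$ has strict support $\Si$, and is generically a polarizable variation of Hodge structure with constant local system. This variation extends to $\widetilde\Si$. It is constant on the connected projective fiber $\pi^{-1}(0)$ by the theorem of the fixed part, see \cite{Sch}. So its Hodge bundles are trivial on a neighborhood of $\pi^{-1}(0)$. The same holds on each eigenspace of the semisimple part of the Milnor monodromy.
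\sk
We now use Saito's description of the first nonzero piece of the Hodge filtration of a pure Hodge module with strict support. After trivializing $\omega_X$, it is $\pi_*(\omega_{\widetilde\Si}\otimes{\mathcal E})$, where ${\mathcal E}$ is the smallest nonzero Hodge bundle of the extended variation, see \cite{ko}. This applies to each eigenspace separately. Indeed, by strictness that sheaf is the first piece of the direct image under $\pi$, and it is torsion-free, so summands of smaller support do not contribute. Thus the first nonzero piece of $F$ on each $\Gr_k^WM^{\al}$ is a direct sum of copies of $\K$.
\sk
Write $\be=\al+p<c+1$ with $\al\in(0,1]$. By (1.1.3) we have $F_{p-1}M^{\al}=0$, and hence $\Gr_{\Vt}^{\be}\OO_X=F_pM^{\al}$. This is an $\OO_{\Si}$-module, since $IF_p\subset F_{p-1}$ for a mixed Hodge module supported on $\Si$, see \cite[Lemma 3.2.6]{mhp}. By the weight filtration it is an iterated extension of copies of $\K$.
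\sk
For $\be=c$, this module is nonzero, cyclic and torsion-free. Therefore
$$\OO_X/\Vt^{>c}=\OO_{\Si}\cong\K,$$
and the freeness follows for every $\be<c+1$. Since $\K$ is a faithful module over the normalization of $\OO_{\Si}$, we see that $\Si$ is normal. As $\K$ is invertible, it equals $\omega_{\Si}$. So $\Si$ has canonical singularities. These are rational, and in particular Cohen--Macaulay, by \cite{El} (see \cite[VII.1]{Na} for analytic spaces).
\msn
{\bf 1.5.~Transversal singularities.} At a smooth point of $\Si$, take any coordinates $x=(x_1,\dots,x_d)$, $u=(u_1,\dots,u_r)$ with $\Si=\{u=0\}$. Then
$$\hbox{$f(x,\cdot)$ is a $\mu$-constant family of isolated singularities.}\leqno(1.5.1)$$
Indeed, by (1.4.1) the characteristic variety of the vanishing cycles near this point is the conormal bundle of $\Si$. So the symbols of the $\dd_{x_j}$ act nilpotently on the $\Gr^FM^{\al}$. There are finitely many jumps of $\Vt$ modulo $\Z$, and therefore, for some $k$,
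$$(\dd_{x_j}f)^k\,\Vt^{\be}\subset\Vt^{\be+k+1}\qquad\hbox{for all }j,\be.$$
Put $J'=(\dd_{u_1}f,\dots,\dd_{u_r}f)$. For large $l$, Lemma (1.2) at this point gives
$$J^l\Vt^{\be_0}\subset J'+J^{l+1}\Vt^{\be_0}.$$
By Nakayama's lemma $J^l\Vt^{\be_0}\subset J'$, so the zero set of $J'$ is $\Si$. Each $f(x,\cdot)$ thus has $u=0$ as its only critical point, and (1.5.1) follows from the conservation of the Milnor number.
\bs\bs
\vbox{\centerline{\bf 2. Proof of the main theorem}
\bsn
In this section we construct the Morse--Bott deformation and deduce the results of the introduction. We assume (C) and (W) in (2.1--6).}
\msn
{\bf 2.1.~The filtration by weights.} We use two known results on a semi-weighted-homogeneous germ $h$ with weights $w_i$.
\msn
(a) After a change of coordinates depending on the parameters, a $\mu$-constant deformation of $h$ over a smooth base, with critical value $0$, has only terms of weight $\ges1$. This is Varchenko's description of the $\mu$-constant stratum of a weighted homogeneous germ \cite{Va2}. The semi-weighted-homogeneous case follows by weighted rescaling and openness of versality.
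\msn
(b) The minimal exponent of $h$ is $\sum w_i$, and the image of $\Vt^{\sum w_i+\ga}$ in the Jacobian ring of $h$ is spanned by the monomials of weight $\ges\ga$. Indeed, $\Vt$ induces the usual $V$-filtration on this ring, see \cite{mic}, \cite{JKSY}, and the latter is given by the weights, see \cite{Va1}.
\ms
By (1.5.1) and (a), each smooth point of $\Si$ has coordinates $(x,u)$ in which $\Si=\{u=0\}$ and
$$f=H(x;u)+(\hbox{terms of weight $>1$}).\leqno(2.1.1)$$
Here $x$ has weight $0$, $u_i$ has weight $w_i$, and each $H(x;\cdot)$ has weight $1$ and an isolated critical point. In particular, {\it every} transversal slice at a smooth point is semi-weighted-homogeneous. Let $\W^{\ga}$ be the ideal generated by the monomials in $u$ of weight $\ges\ga$. We claim that
$$c=\textstyle\sum w_i,\qquad\Vt^{c+\ga}=\W^{\ga}\quad(0\les\ga\les\tfrac12).\leqno(2.1.2)$$
\sk
The ideals $\Vt^{\be}$ commute with restriction to a submanifold transversal to a Whitney stratification of $f^{-1}(0)$, see \cite{DMST}, \cite[(1.3.11)]{hi}, \cite{SY}. This applies to the slices with $x$ fixed in a dense open set. Since $\Vt^{>c}=I$, the formula for $c$ follows from (b). On such a slice the Jacobian ideal is contained in both $\Vt^{c+1}$ and $\W^{1/2}$. So (b) also shows that the two ideals in (2.1.2) have the same restriction to it. Both quotients $\OO_X/\Vt^{c+\ga}$ and $\OO_X/\W^{\ga}$ are finite and free over the functions of $x$, the first by Proposition (1.4). Hence a section of either ideal has zero image in the other quotient. This proves (2.1.2).
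\sk
The multiplicative filtration $\W$ is generated by its terms with $\ga\les\frac12$. By (2.1.2) it is therefore independent of the coordinates.
\msn
{\bf 2.2.~Reduction to an isolated singular point of $\Si$.} Let $Z$ be a component of $\Sing\Si$. Its codimension is at least $2$, since $\Si$ is normal. Take a Whitney stratification satisfying Thom's $a_f$ condition and compatible with $\Si$ and $\Sing\Si$. Let $Y\subset X$ be a normal slice to $Z$ at a general point $o$.
\sk
The critical set of $f|_Y$ is $\Si\cap Y$, and its vanishing cycle complex is the restriction of that of $f$. So $f|_Y$ satisfies (C), and it satisfies (W) by (2.1). The analytic intersection $\Si\cap Y$ is Cohen--Macaulay and smooth outside $o$, hence reduced. It is singular at $o$, since it is cut out by a regular sequence in the non-regular ring $\OO_{\Si,o}$.
\sk
Replacing $f$ by $f|_Y$, it remains to prove that $\Si$ is smooth under the assumptions
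$$\Si^{\circ}:=\Si\setminus\{0\}\hbox{ is smooth},\qquad d>\kappa+1.\leqno(2.2.1)$$
Note that $d\ges2$. Order the weights so that $w_1\les\dots\les w_e<\frac12$ and the remaining ones are equal to $\frac12$.
\msn
{\bf 2.3.~Global weighted coordinates.} We show the following.
\msn
{\bf Lemma.} {\it There are $g_1,\dots,g_e\in\OO_{X,0}$ which can be taken as the coordinates $u_1,\dots,u_e$ of $(2.1.1)$ at every point of $\Si^{\circ}$.}
\msn
{\it Proof.} Let $w<\frac12$ be a weight occurring $k$ times. Suppose that the $g_i\in\Vt^{c+w_i}$ with $w_i<w$ have been constructed, and let $a$ be the number of monomials of weight $w$ in these functions. By (2.1.2) these monomials lie in $\Vt^{c+w}$ away from $0$. They also do so at $0$, because $\OO_X/\Vt^{c+w}$ has no nonzero section supported at $0$. By Proposition (1.4) and (2.1.2), they define a morphism
$$\OO_{\Si}^{a}\longrightarrow\Gr_{\Vt}^{c+w}\OO_X\cong\OO_{\Si}^{a+k}\leqno(2.3.1)$$
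of rank $a$ at every point of $\Si^{\circ}$.
\sk
If $a>0$, then $w$ is decomposable and $k\les\kappa$. The ideal of maximal minors of (2.3.1), if proper, has height at most $k+1<d$. Its zero set is contained in $\{0\}$, so it must be the unit ideal. Thus in all cases the monomials can be completed to a basis of $\Gr_{\Vt}^{c+w}\OO_X$. Lift the $k$ new basis elements to $\Vt^{c+w}$, and take these lifts as the $g_i$ of weight $w$.
\sk
Near a point of $\Si^{\circ}$, their classes in $\Gr_{\W}^w\OO_X$ form a basis modulo products of variables of smaller weight. So they may replace the $u_i$ of weight $w$ without changing $\W$. This completes the induction.
\msn
{\bf 2.4.~The principal part at the origin.} Near a point of $\Si^{\circ}$, write $y_i=g_i$, and denote the coordinates of weight $\frac12$ by $z_j$. The polynomial $H$ in (2.1.1) has degree at most $2$ in $z$. Its quadratic part in $z$ is nondegenerate. Indeed, $H$ has no terms linear in $y$, so a vector in the kernel of this quadratic form would span a line of critical points. After completing squares we have
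$$f=\sum_jz_j^2+h(x;y)+(\hbox{terms of weight $>1$}).\leqno(2.4.1)$$
The polynomial $h(x;y)$ is the critical value of the initial form of $f$ along the fiber over $(x,y)$ of the weighted normal cone defined by $\Gr_{\W}\OO_X$. It therefore does not depend on the choice of $z$. Its coefficients are holomorphic functions on $\Si^{\circ}$, and extend to $\Si$ by normality. Note that $h(x;\cdot)\in(y)^3$.
\msn
{\bf Lemma.} {\it The polynomial $h(0;\cdot)$ has an isolated critical point.}
\msn
{\it Proof.} The map $(x,y)\mapsto(x,\dd_yh(x;y))$ is finite of degree $\mu$ over $\Si^{\circ}\times\C^e$. The characteristic polynomial of $y_i$ for this map gives an identity
$$y_i^{\mu}+\sum_{k=1}^{\mu}a_{ik}\bigl(x;\dd_yh(x;y)\bigr)\,y_i^{\mu-k}=0.$$
Here $a_{ik}(x;\xi)$ is a polynomial in $\xi$ of weight $kw_i>0$, where $\xi_j$ has weight $1-w_j$. Its coefficients are holomorphic on $\Si^{\circ}$ and extend to $\Si$. So the identity holds also at $x=0$, where it shows that $\dd_yh=0$ implies $y_i=0$.
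\ms
Choose general nonzero $b_1,\dots,b_e\in\C$, and put
$$p_x(y)=h(x;y)+\sum_ib_iy_i^2.$$
Each $p_x$ has a nondegenerate critical point at $y=0$. By Bertini's theorem $\{p_0=0\}$ is smooth elsewhere, since the $y_i^2$ have no other common zero. Take disjoint closed discs not containing $0$, centered at the nonzero critical values of $p_0$, and let $\Delta$ be their union.
\sk
The monomials $y_i^2$ have weight $<1$. By the lemma, the critical points of $p_x$ therefore stay bounded as $x\to0$. Moreover $y=0$ is the only one in a fixed neighborhood of the origin. After shrinking $X$ we get, for all $x\in\Si$,
$$\hbox{$p_x(y)$ lies in the interior of $\Delta$ for each critical point $y\ne0$ of $p_x$.}\leqno(2.4.2)$$
\msn
{\bf 2.5.~The deformation.} For real $\ep>0$ set
$$f_{\ep}=f+\sum_{i=1}^eb_i\,\ep^{1-2w_i}g_i^2.\leqno(2.5.1)$$
This is holomorphic on a fixed neighborhood of $0$, vanishes on $\Si$ together with its differential, and tends to $f$ as $\ep\to0$.
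\sk
Let $B=\{\rho\les\rho_0\}$ be a small closed Milnor ball for $f$ and $\Si$, where $\rho$ is the square of the distance to $0$. Put $S=\dd B$ and $K=\Si\cap S$. Fix $\eta>0$ such that the Milnor fibration exists over $0<|t|\les\eta$, and $f|_S$ is a submersion on $\{|f|\les\eta\}\setminus K$.
\msn
{\bf Lemma.} {\it For sufficiently small $\ep$, the Hessian of $f_{\ep}$ normal to $\Si$ is nondegenerate along $K$. If $f_{\ep}|_S$ is not a submersion at $q\in S\setminus K$ and $|f_{\ep}(q)|\les\eta$, then $f_{\ep}(q)\in\ep\Delta$.}
\msn
{\it Proof.} In the coordinates (2.4.1), write $u=(y,z)$ and $\tau^wv=(\tau^{w_i}v_i)_i$. We have the locally uniform convergence
$$\ep^{-1}f_{\ep}(x,\ep^wu)\longrightarrow\textstyle\sum_jz_j^2+p_x(y)\qquad(\ep\to0).\leqno(2.5.2)$$
Since $K$ is compact, this proves the first assertion.
\sk
Suppose that the second fails for sequences $\ep_k\to0$ and $q_k\to q$. Then $f|_S$ is not a submersion at $q$, so $q\in K$. Write $q_k=(x^{(k)},u^{(k)})$ in coordinates at $q$. The sphere is transversal to $\Si$, so we may assume $\dd_{x_1}\rho(q)\ne0$. At $q_k$ the differential of $f_{\ep_k}$ vanishes on the complex tangent space of $S$. Hence, with $C$ independent of $k$,
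$$|\dd_{u_i}f_{\ep_k}(q_k)|\les C\,|\dd_{x_1}f_{\ep_k}(q_k)|\qquad(1\les i\les r).$$
Put $\tau_k=\max\{\ep_k,\max_i|u_i^{(k)}|^{1/w_i}\}$, which tends to $0$. Write $u^{(k)}=\tau_k^wv^{(k)}$, and set $\Phi_k(x,v)=\tau_k^{-1}f_{\ep_k}(x,\tau_k^wv)$. At $(x^{(k)},v^{(k)})$ the last inequality becomes
$$|\dd_{v_i}\Phi_k|\les C\tau_k^{w_i}|\dd_{x_1}\Phi_k|.\leqno(2.5.3)$$
\sk
Suppose that $\ep_k/\tau_k\to0$ along a subsequence. Then $\Phi_k$ converges to $\sum z_j^2+h(x;y)$, and $\max_i|v_i^{(k)}|=1$. By (2.5.3) a limit of the $v^{(k)}$ is a nonzero critical point of $\sum z_j^2+h(q;y)$, which is impossible.
\sk
So $\tau_k/\ep_k$ is bounded. We may now take $\tau_k=\ep_k$ instead, and assume that $v^{(k)}$ converges to some $v$. By (2.5.2--3), $v$ is a critical point of $\sum z_j^2+p_q(y)$. If $v\ne0$, then $f_{\ep_k}(q_k)\in\ep_k\Delta$ for large $k$ by (2.4.2), contrary to our choice.
\sk
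If $v=0$, note that $\Phi_k$ vanishes to second order along $\{v=0\}$, and that its Hessian in $v$ has a nondegenerate limit. So at $(x^{(k)},v^{(k)})$ we have
$$|\dd_v\Phi_k|\ges C_1|v^{(k)}|,\qquad|\dd_{x_1}\Phi_k|\les C_2|v^{(k)}|^2$$
with positive constants $C_1,C_2$. Then (2.5.3) forces $v^{(k)}=0$ for large $k$, contradicting $q_k\notin K$.
\msn
{\bf 2.6.~Proof of Theorem~1.} Fix $\ep$ sufficiently small. Let $D$ be the closed disc of radius $\eta$, and write $N(A)=B\cap f_{\ep}^{-1}(A)$ for $A\subset D$.
\sk
We first describe the singularities of $N(0)$. The normal Hessian of $f_{\ep}$ degenerates on a divisor of $\Si^{\circ}$ which does not meet $K$. Since $d\ges2$, the closure of its part in $B$ would be a compact analytic set of positive dimension. So this part is empty, and $f_{\ep}$ is Morse--Bott along $\Si^{\circ}\cap B$. By Lemma (2.5), the other components of the singular locus of $N(0)$ do not meet $S$. They are therefore isolated points outside $\Si$.
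\sk
Let $Q$ be the summand of $\varphi_{f_{\ep}}\Q_X[n-1]|_B$ supported on $\Si$. On $\Si^{\circ}\cap B$ it is $L[d]$ for a rank one local system $L$, and the monodromy acts there by $(-1)^r$. Since $\Si\cap B$ is a cone, we have
$${\mathbb H}^j(\Si\cap B,Q)={\mathcal H}^j(Q)_0.\leqno(2.6.1)$$
\sk
Over $\dd D$, the maps $f|_B$ and $f|_S$ are submersions, and this persists under small perturbations. So the pair $(N(D),N(\eta))$ is homeomorphic to the corresponding pair for $f$. By (1.4.1) we get
$$H^j(N(D),N(\eta);\Q)=0\qquad(j\ne r).\leqno(2.6.2)$$
\sk
We now use the additivity of vanishing cohomology, as in \cite{Si}. The function $f_{\ep}$ has finitely many critical values on $B$. By Lemma (2.5) and Ehresmann's theorem, $N(D)\to D$ is locally trivial outside $\{0\}\cup E$, where $E$ is the union of $\ep\Delta$ and a finite set, and $0\notin E$. Since $E$ consists of disjoint discs and points, we can cut $D$ along an arc ending at $\eta$ and avoiding $\{0\}\cup E$ into two closed topological discs $D'\ni0$ and $D''\supset E$. The fibration is trivial over the arc, so excision gives
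$$H^j(N(D),N(\eta))=H^j(N(D'),N(\eta))\oplus H^j(N(D''),N(\eta)).\leqno(2.6.3)$$
\sk
The sphere $S$ is transversal to $\Si$ and to the smooth part of $f_{\ep}^{-1}(0)$, and $f_{\ep}$ is Morse--Bott along $K$. So vanishing cycles commute with restriction to $B$. By properness the first summand of (2.6.3) is
$${\mathbb H}^{j-1}\bigl(N(0),\varphi_{f_{\ep}}\Q_X\bigr),$$
and it contains ${\mathbb H}^{j-n}(\Si\cap B,Q)$ as a direct summand. Together with (2.6.1--2), this shows that
$${\mathcal H}^j(Q)_0=0\qquad(j\ne-d).$$
\sk
Since $Q$ is self-dual near $0$, it is there the intermediate extension of $L[d]$. An endomorphism of an intermediate extension is determined by its restriction to the open stratum. So the monodromy acts on $Q$ by the scalar $(-1)^r$. By Proposition (1.3), the critical locus of $f_{\ep}$ is smooth at $0$. This critical locus is $\Si$ near $0$. By (2.2), Theorem~1 is proved.
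\msn
{\bf 2.7.~Proof of Corollaries~1 and 2.} We use the theorem of \cite{BP} that a $\mu$-constant family of isolated hypersurface singularities has constant multiplicity.
\sk
At a smooth point $q$ of $\Si$, apply the splitting lemma with parameters to the family (1.5.1). It takes the form $\sum z_j^2+h(x,y)$, where either there are no variables $y$, or $h(q,\cdot)$ has order at least $3$. The family $h(x,\cdot)$ is $\mu$-constant, so its multiplicity is constant. Hence the corank $e$ of the transversal singularity and the order $m$ of its residual part are locally constant on the smooth locus of $\Si$. They do not depend on the slice, since any two slices at a point are joined by a family of slices, which is $\mu$-constant by (1.5.1).
\sk
The smooth locus is connected, because $\Si$ is irreducible. Under the hypothesis of Corollary~1, we therefore have $\mu=(m-1)^e$ at all smooth points. The $e$ partial derivatives of a germ of order $m$ have intersection multiplicity $(m-1)^e$ exactly when its initial form has an isolated critical point. So (W) holds with weights $\frac12$ and $\frac1m$. Here $\kappa=0$, and Corollary~1 follows from Theorem~1.
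\sk
Once $\Si$ is smooth, (1.5.1) applies at $0$. By \cite{BP} all the slices have the same multiplicity $m'$. Then $f\in I^{m'}$, and the multiplicity of $f$ is $m'$ at every point of $\Si$. This proves Corollary~2.
\msn
{\bf Remark.} The inequality $d>\kappa+1$, beyond $d\ges2$, is used only to show that (2.3.1) has maximal rank at the origin. Under (C) and (W), the smoothness problem for arbitrary weights is thus reduced to this rank condition.

\end{document}
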